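# Vector scheduling: pick a random machine from the lower half

Claude

*Autonomous unpublished manuscript*

**Abstract.** Place each job on a uniformly random machine among the less loaded half. A two-paragraph argument shows that this rule schedules $d$-dimensional jobs on identical machines within a factor $\log_2 d+7$ of the natural lower bound, with probability at least $2/3$. This proves the main theorem of Ibrahimpur and Swamy (SOSA 2022). The same inequality gives the optimal factor $O(\log d/\log\log d)$. In a separate section we give a short proof of their application to stochastic load balancing, with an improved guarantee.

## 1. Introduction

We are given $m$ identical machines and $n$ jobs $p_1,\dots,p_n\in\mathbb R_{\ge0}^d$, not all zero. Given an assignment of jobs to machines, let $L_{i,r}$ be the sum of $p_{j,r}$ over the jobs $j$ on machine $i$. The *height* of machine $i$ is $\max_r L_{i,r}$, and the *makespan* is the largest height. Every assignment has makespan at least

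$$
\mathrm{lb}=\max\Big\{\max_{j,r}p_{j,r},\ \ \frac1m\max_r\sum_j p_{j,r}\Big\}.
$$

The main theorem of Ibrahimpur and Swamy [IS22, Theorem 1.1] says that a randomized polynomial-time algorithm achieves makespan $O(\log d)\cdot\mathrm{lb}$ with probability at least $2/3$. As usual, asymptotic bounds assume $d\ge2$.

### Previous proofs

A uniformly random assignment gives the ratio $O(\log(md)/\log\log(md))$ [CK04]. The difficulty is to remove the dependence on $m$. Chekuri and Khanna [CK04] first did so, with ratio $O(\log^2 d)$. Four kinds of argument are known to give $O(\log d)$ or better.

- **Greedy with a potential.** Azar, Cohen, Kamara and Shepherd [ACKS13] and Meyerson, Roytman and Tagiku [MRT13] gave deterministic online $O(\log d)$ algorithms. The standard analysis of the exponential potential gives $O(\log(md))$, and a further argument removes $m$. The bound of [MRT13] holds relative to $\mathrm{lb}$, as noted in [IS22].
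- **Random assignment with repair.** Im, Kell, Kulkarni and Panigrahi [IKKP19] obtained $O(\log d/\log\log d)$ online. They assign jobs at random, bound the overflow above a threshold, and schedule the overflow with a second algorithm. Azar, Das and Sun [ADS26] recently used the same scheme for a related problem.
- **Partial resampling.** Harris and Srinivasan [HS19] obtained $O(\log d/\log\log d)$, even for unrelated machines, from an extension of the Moser–Tardos framework.
- **One machine at a time.** The proof in [IS22] was designed for simplicity. It samples the jobs for one machine and applies an upper Chernoff bound for that machine, a lower Chernoff bound for the remaining instance, and a union bound. It then amplifies the success probability by repeated sampling and recurses, treating small $m$ separately.

### What is new

The main contribution is the following rule and its analysis in Section 2.

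> **Lower-half rule.** Take the jobs in any order. Put each job on a machine chosen uniformly at random from the $\lceil m/2\rceil$ machines of smallest current height, breaking ties arbitrarily.

The rule is online and takes $O(m+d)$ operations per job. It has no parameters and does not need to know $\mathrm{lb}$. Its analysis estimates a single expectation and applies Markov's inequality once. It uses no quoted concentration bound, no second phase, no recursion on machines and no repetition.

The ratio $O(\log d/\log\log d)$ is not new, and the ingredients are classical: Graham's last-job argument [Gra66] and the exponential moment. Rules based on the rank of a bin have been studied for scalar balls-into-bins processes [PTW15, LS22]. To my knowledge, this way of cancelling $m$ in vector scheduling is new.

Section 3 is not needed for the main theorem. It reproves the stochastic application in [IS22], and it reduces the number of dimensions used there from $O(\log m)$ to $O(\log\log m)$.

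## 2. The main theorem

**Theorem 1.** *Suppose that $p_{j,r}\in[0,1]$ for all $j,r$, and that $\sum_j p_{j,r}\le mU$ for all $r$. Then for every $a>1$, the makespan $M$ of the lower-half rule satisfies*

$$
\mathbb E\,a^{M}\le 2ad\,e^{2(a-1)U}.
$$

**Proof.** Consider the last job placed on a machine of final height $M$. Just before this placement, that machine had height at least $M-1$. Hence so did the $\lfloor m/2\rfloor$ machines that the rule excluded at that step. Heights never decrease, so the final loads satisfy

$$
\frac m2\,a^{M-1}\le\sum_{i,r}a^{L_{i,r}}. \tag{1}
$$

Now fix $i$ and $r$. Whatever has happened earlier, job $j$ goes to machine $i$ with probability at most $2/m$. So, conditionally on the past, it multiplies $a^{L_{i,r}}$ by a factor whose expectation is at most

$$
1+\frac2m\big(a^{p_{j,r}}-1\big)\ \le\ 1+\frac2m(a-1)p_{j,r}\ \le\ e^{2(a-1)p_{j,r}/m}. \tag{2}
$$

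The first inequality is the convexity of $a^x$ on $[0,1]$. Multiplying over the jobs gives $\mathbb E\,a^{L_{i,r}}\le e^{2(a-1)U}$ for each of the $md$ terms in (1). Take expectations in (1) and cancel $m$. ∎

By Markov's inequality, with probability at least $2/3$,

$$
M\le 1+\frac{\ln(6d)+2(a-1)U}{\ln a}. \tag{3}
$$

The rule is invariant under scaling, so we may assume $\mathrm{lb}=1$ and take $U=1$. With $a=2$, inequality (3) gives

$$
M\le(\log_2 d+7)\cdot\mathrm{lb}.
$$

**This proves [IS22, Theorem 1.1].**

### Further consequences

**Larger volume.** For general $U$, the choice $a=2$ gives $M\le\log_2d+3U+4$. With $U=\log d$ this is the stronger form [IS22, Theorem 2.1]. It also gives the bound $O(\max\{\log d,U\})$ stated after that theorem.

**The optimal factor.** For $d\ge2$, the choice $a=1+\ln d$ shows that the same rule achieves

$$
M\le\Big(1+\frac{\ln(6d^3)}{\ln(1+\ln d)}\Big)\,\mathrm{lb}
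=O\Big(\frac{\log d}{\log\log d}\Big)\cdot\mathrm{lb} \tag{4}
$$

with probability at least $2/3$.

A standard example shows that this order is optimal relative to $\mathrm{lb}$. Take $m^2$ jobs and one dimension for each set of $m$ jobs. In that dimension, the jobs of the set have size $1$ and all others have size $0$. Then $\mathrm{lb}=1$ and $d\le m^{2m}$. Some machine receives at least $m$ jobs, so the makespan is $m=\Omega(\log d/\log\log d)$.

**A deterministic version.** Let $R_r$ be the total size in dimension $r$ of the jobs not yet placed, and put

$$
\Psi=\sum_{i,r}a^{L_{i,r}}e^{2(a-1)R_r/m}.
$$

Initially $\Psi\le md\,e^{2(a-1)U}$. By (2), at each step some machine in the lower half does not increase $\Psi$. Inequality (1) holds for any choices from the lower half. So choosing the machine in the lower half that minimizes $\Psi$ achieves (3) deterministically. It suffices to minimize within a factor $1+1/n$, since $(1+1/n)^n<3$.

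## 3. The application to stochastic load balancing

Now the jobs are independent nonnegative random variables $X_1,\dots,X_n$ with given distributions, and $\mu=\sum_j\mathbb EX_j\in(0,\infty)$. An assignment $\sigma$ is fixed before the sizes are revealed. Its load vector $Y^\sigma$ has entries $Y_i^\sigma=\sum_{j:\sigma(j)=i}X_j$.

The goal is to minimize $\mathbb E\,g(Y^\sigma)$ for a *monotone symmetric norm* $g$. This means that $g$ is invariant under permuting coordinates and that $g(x)\le g(y)$ whenever $0\le x\le y$.

Ibrahimpur and Swamy [IS22, Theorems 1.2 and 1.3] reduce this problem to vector scheduling in $O(\log m)$ dimensions. They obtain one assignment that is an $O(\log\log m)$-approximation for all $g$ simultaneously. With the optimal vector scheduling factor, their reduction gives $O(\log\log m/\log\log\log m)$; see also [Ibr22]. Their proof relies on the stochastic majorization theorem and several lemmas of [IS20]. The proof below assumes none of these.

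For $m<8$ every assignment is a $7$-approximation, because $\|y\|_1/m\le g(y)/g(e_1)\le\|y\|_1$ for $y\ge0$. So assume $m\ge8$.

**Theorem 2.** *One can compute in polynomial time vector jobs $p_1,\dots,p_n$, with $d\le\log_2\log_2m$ and $\mathrm{lb}\le8$, that have the following property. If $\sigma$ has makespan at most $\alpha$ for these vector jobs, then*

$$
\mathbb E\,g(Y^\sigma)\le42(\alpha+8)\,\mathbb E\,g(Y^\tau)
$$

*for every assignment $\tau$ and every monotone symmetric norm $g$.*

Thus one call to an $\mathrm{lb}$-relative $\gamma(d)$-approximation algorithm gives a simultaneous $O(\gamma(\log\log m))$-approximation. Padding with zero coordinates recovers the $O(\gamma(\log m))$ statement of [IS22]. By (4), the lower-half rule gives the simultaneous ratio

$$
O\Big(\frac{\log\log\log m}{\log\log\log\log m}\Big)
$$

with probability at least $2/3$, and its deterministic version always does.

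### 3.1 Notation

For $x\in\mathbb R^m_{\ge0}$, let $x^\downarrow$ be $x$ sorted in nonincreasing order, and let $\mathrm{Top}_\ell(x)$ be the sum of its $\ell$ largest entries. We use the classical majorization inequality [HLP52]:

> If $x,y\in\mathbb R^m_{\ge0}$ and $\mathrm{Top}_\ell(x)\le\mathrm{Top}_\ell(y)$ for all $\ell$, then $g(x)\le g(y)$ for every monotone symmetric norm $g$.

Fix $\tau$ and $g$ for the analysis, and put

$$
W=Y^\tau,\qquad w=\mathbb E\,W^\downarrow,\qquad T_\ell=\mathrm{Top}_\ell(w)=\mathbb E\,\mathrm{Top}_\ell(W).
$$

Then $T_\ell$ is nondecreasing, $T_\ell/\ell$ is nonincreasing, and $T_m=\mu$. Jensen's inequality gives $g(w)\le\mathbb E\,g(W)$.

Following [KRT00, IS20], we use effective sizes, but we cap large values instead of discarding them:

$$
\beta_j(b,t)=\log_b\mathbb E\,b^{\min(X_j/t,\,1)}\in[0,1].
$$

As in [IS22], we assume that means and effective sizes can be evaluated from the input. Rounding effective sizes down by at most $1/n$ changes any makespan by at most $1$, and so affects only the constants.

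### 3.2 The vector instance

The next lemma plays the role of the effective-size bounds in [KRT00, IS20]. Its second step uses the first-passage argument familiar from Hoffmann-Jørgensen's inequality.

**Lemma 3.** *Let $2\le b\le m^{1/3}$, $\ell=\lceil m/b^3\rceil$ and $t\ge2T_\ell/\ell$. Then $\sum_j\beta_j(b,t)\le8m$.*

**Proof.** Scale so that $t=1$. Then $T_\ell\le\ell/2$. Put $x_i=\mathbb E[W_i\mathbf 1_{W_i>1}]$.

*Step 1: $\sum_i x_i\le\ell$.* Let $A_i$ be the event that fewer than $\ell$ machines $i'\ne i$ have $W_{i'}>1$. This event is independent of $W_i$. If it fails, then $\mathrm{Top}_\ell(W)>\ell$, so Markov's inequality gives $\Pr[A_i]\ge1/2$. At most $\ell$ machines $i$ satisfy both $W_i>1$ and $A_i$. Therefore

$$
\frac\ell2\ge T_\ell\ge\sum_i x_i\Pr[A_i]\ge\frac12\sum_i x_i.
$$

*Step 2: one machine.* Let $S_i=\sum_{j:\tau(j)=i}\min(X_j,1)\le W_i$ and $F_i=\mathbb E\,b^{S_i}$. We claim that

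$$
\ln F_i\le\ln(2b)+2b^3x_i. \tag{5}
$$

Add the terms of $S_i$ one at a time. If the partial sum ever exceeds $1$, it is at most $2$ when this first happens. The later terms are independent of the earlier ones, and their sum is at most $S_i$. Hence

$$
F_i\le b+\Pr[S_i>1]\,b^2F_i\le b+b^2x_iF_i.
$$

If $2b^2x_i\le1$, this gives $F_i\le2b$. Otherwise, the inequality $b^u\le1+(b-1)u$ on $[0,1]$ gives

$$
\ln F_i\le(b-1)\,\mathbb ES_i\le(b-1)(1+x_i)\le(b-1)(2b^2+1)x_i\le2b^3x_i.
$$

This proves (5). Finally, sum (5) over $i$, using Step 1 and $b^3\ell\le m+b^3\le2m$:

$$
\sum_j\beta_j(b,1)=\sum_i\frac{\ln F_i}{\ln b}\le\frac{m\ln(2b)+4m}{\ln b}\le\Big(2+\frac4{\ln2}\Big)m\le8m.\qquad∎
$$

**Construction.** Let $b_k=2^{2^k}$, and let $K$ be the largest integer with $b_K^3\le m$. For $k=0,\dots,K$, let $t_k$ be the first number $t$ in the sequence $\mu/m,\ 2\mu/m,\ 4\mu/m,\dots$ for which $\sum_j\beta_j(b_k,t)\le8m$. Set

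$$
p_{j,k}=\beta_j(b_k,t_k).
$$

This instance does not depend on $\tau$ or $g$. It has $\mathrm{lb}\le8$ and $K+1\le\log_2\log_2m$ dimensions.

Put $\ell_k=\lceil m/b_k^3\rceil$. Since $\mu/m\le T_{\ell_k}/\ell_k\le\mu$, Lemma 3 gives $t_k\le4T_{\ell_k}/\ell_k\le4\mu$. So each $t_k$ is found in $O(\log m)$ trials. Moreover, for every $\ell\in\{1,\dots,m\}$,

$$
t_k\le\frac{4T_{\ell_k}}{\ell_k}\le4T_\ell\Big(\frac1\ell+\frac1{\ell_k}\Big). \tag{6}
$$

Indeed, $T_{\ell_k}/\ell_k\le T_\ell/\ell$ when $\ell\le\ell_k$, and $T_{\ell_k}\le T_\ell$ otherwise.

### 3.3 Proof of Theorem 2

Let $N_{i,k}=\sum_{j:\sigma(j)=i}\min(X_j/t_k,1)$. By independence, $\mathbb E\,b_k^{N_{i,k}}\le b_k^\alpha$. So for $s\ge0$,

$$
\Pr[N_{i,k}>\alpha+s]\le b_k^{-s}. \tag{7}
$$

Call machine $i$ *good* if $N_{i,k}\le\alpha+8$ for some $k$, and let $k(i)$ be the least such $k$. Call it *bad* otherwise. Define three random vectors:

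- $V_i$ is the size of the largest job that $\sigma$ puts on $i$, or $0$ if there is none.
- $Z_i=t_{k(i)}$ if $i$ is good, and $Z_i=0$ otherwise.
- $B_i=Y_i^\sigma$ if $i$ is bad, and $B_i=0$ otherwise.

For every $t>0$, each job $j$ on machine $i$ satisfies $X_j\le\min(X_j/t,1)\,(V_i+t)$. Summing with $t=t_{k(i)}$ on each good machine gives

$$
Y^\sigma\le(\alpha+8)(V+Z)+B. \tag{8}
$$

We bound the three vectors in turn.

**The vector $V$.** Any $\ell$ entries of $V$ sum to the total size of at most $\ell$ distinct jobs. These jobs occupy at most $\ell$ machines under $\tau$. So $\mathrm{Top}_\ell(V)\le\mathrm{Top}_\ell(W)$ for all $\ell$, and hence $g(V)\le g(W)$.

**The vector $Z$.** Let $Q=1+\sum_{i\text{ good}}1/\ell_{k(i)}$. By (6), $\mathrm{Top}_\ell(Z)\le4QT_\ell$ for all $\ell$, so $g(Z)\le4Q\,g(w)$.

For $k\ge1$, the event $k(i)=k$ requires $N_{i,k-1}>\alpha+8$. By (7), its probability is at most $b_{k-1}^{-8}=b_k^{-4}$. Since $m/\ell_k\le b_k^3$,

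$$
\mathbb E\,Q\le1+b_0^3+\sum_{k\ge1}b_k^{-1}<10.
$$

Thus $\mathbb E\,g(Z)\le40\,g(w)$.

**The vector $B$.** If job $j$ lies on a bad machine $i$, then the other jobs on $i$ contribute more than $\alpha+7$ to $N_{i,K}$. The latter event is independent of $X_j$. By (7), its probability is at most $b_K^{-7}$, which is less than $1/m$ because $b_K^6=b_{K+1}^3>m$. Hence $\mathbb E\|B\|_1\le\mu/m\le w_1$, and

$$
\mathbb E\,g(B)\le\mathbb E\|B\|_1\cdot g(e_1)\le g(w_1e_1)\le g(w).
$$

Combining these three bounds with (8) and $g(w)\le\mathbb E\,g(W)$ gives

$$
\mathbb E\,g(Y^\sigma)\le\big(41(\alpha+8)+1\big)\,\mathbb E\,g(W)\le42(\alpha+8)\,\mathbb E\,g(Y^\tau).\qquad∎
$$
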